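\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the Gevrey $\frac32$ stability\\ of concave Prandtl expansions}
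\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'erard-Varet, Maekawa and Masmoudi proved that concave boundary layer expansions, of shear type or not, are stable under Gevrey $\frac32$ perturbations. We give a short self-contained proof of their theorem, with the same norms and the same powers of the viscosity. The iterative construction of a boundary corrector is replaced by a single splitting of the vorticity, and all the pieces are handled by one weighted energy estimate.
\end{abstract}

\section{Introduction}

We consider a slightly viscous incompressible fluid above a flat wall:
\begin{equation}\label{ns}
\pa_t u^\nu-\nu\Delta u^\nu+u^\nu\cdot\na u^\nu+\na p^\nu=0,\qquad \dv u^\nu=0,\qquad u^\nu|_{y=0}=0,
\end{equation}
where $x\in\T=\R/2\pi\mathbb Z$ and $y>0$. Prandtl's theory produces approximate solutions $v$ of \eqref{ns}, made of an Euler flow and of profiles depending on $y/\sqrt\nu$. To justify it, one has to bound the difference $w=u^\nu-v$ on a time interval independent of $\nu$. This difference solves
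\begin{equation}\label{pns}
\begin{gathered}
\pa_t w-\nu\Delta w+\na q+v\cdot\na w+w\cdot\na v=r-w\cdot\na w,\\
\dv w=0,\qquad w|_{y=0}=0,\qquad w|_{t=0}=w_0,
\end{gathered}
\end{equation}
where $r$ is the error made by the approximation. The obstacle is the size of $\pa_yv_1$, which is of order $\nu^{-1/2}$ near the wall.

Sammartino and Caflisch \cite{SC} obtained such bounds for analytic data, and analyticity near the wall is enough \cite{Mae,KVW}. Profiles with inflexion points may be strongly unstable \cite{Gre}. Concave profiles are subject to the weaker Tollmien--Schlichting instability \cite{GGN}, whose growth rate $k^{2/3}$ at tangential frequency $k$ singles out the Gevrey class $\frac32$. Gevrey stability of concave shear flows was proved in \cite{GMM1}; see also \cite{CWZ}. General concave expansions were then treated, at the exponent $\frac32$, by G\'erard-Varet, Maekawa and Masmoudi \cite{GMM}.

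{\em The purpose of this paper is to give a simpler proof of the main theorem of \cite{GMM}.} As there, the core is an estimate for the linearized system
\begin{equation}\label{ps}
\begin{gathered}
\pa_t w-\nu\Delta w+\na q+v\cdot\na w+w\cdot\na v=f,\\
\dv w=0,\qquad w|_{y=0}=0,\qquad w|_{t=0}=w_0.
\end{gathered}
\end{equation}
In \cite{GMM}, this system is first solved with the no-slip condition replaced by $\rot w|_{y=0}=0$. The no-slip condition is then restored by a corrector. This corrector is the sum of an explicit Stokes flow, of the solution of a transport-diffusion problem, and of the solution of another linearized problem, and its boundary value is adjusted by a Neumann series. A further long computation gives the bounds that are uniform in time. The corrector scheme has since been adapted to thin domains \cite{WW}. Our proof differs in three respects.
\begin{itemize}
\item No corrector is constructed. We split the vorticity of the true solution into a part that vanishes on the wall and a part that solves the homogeneous transport-diffusion equation. The no-slip condition enters through a scalar heat equation, and there is no iteration.
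\item One energy estimate, Lemma \ref{lem.energy}, deals with all the normal derivatives and all the transport commutators. It is applied with three different weights.
\item The bound on the full vorticity, uniform in time, follows from this lemma and the $H^1$ estimate for the heat equation. The equation is never differentiated in time.
\end{itemize}

Several ideas are borrowed. The functional setting, the use of a Dirichlet condition on the vorticity, and the regularization of the concavity weight at a scale depending on the number of derivatives come from \cite{GMM}. The cancellation obtained by dividing by the vorticity gradient goes back to Brenier \cite{Bre} and Grenier \cite{Gre}; see also \cite{MW}. A splitting of the vorticity into an interior part and a wall part, with other equations and boundary conditions, was used by G\'erard-Varet, Masmoudi and Vicol \cite{GMV} for the hydrostatic equations in the Gevrey class $\frac98$. The reduction of the Stokes system to a heat equation is due to Ukai \cite{Uk}. No estimate from these papers is assumed: we rely only on Hardy's inequalities and on the classical $L^2$ theory of the heat and Stokes equations.

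\section{Statements of the results}

Fix $\kappa\in(0,1]$. For $\nu\in(0,1]$ we set
\[
\eps=\nu^{1/2},\qquad N=\lfloor 1/\eps\rfloor,\qquad \mu_j=j+1,\qquad \chi(y)=1-e^{-\kappa y},\qquad d(y)=\frac{\eps+y}{1+y}.
\]
Sums over $j$ run from $0$ to $N$. Given $K\ge1$ and a multi-index $\alpha=(\alpha_1,\alpha_2)$ of length $j\le N$, let
\[
Z^\alpha=\chi^{\alpha_2}\pa_x^{\alpha_1}\pa_y^{\alpha_2},\qquad
f^\alpha=\frac{e^{-K\mu_jt}}{(j!)^{3/2}}\,Z^\alpha f,\qquad f^{(j)}=f^{(j,0)}.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\T\times\R_+)$, and $\|\cdot\|_{L^p}$ for the norm of $L^p(0,\frac1K;L^2(\T\times\R_+))$. The norms of \cite{GMM} are
\[
\|f\|_p=\sum_j\max_{|\alpha|=j}\|f^\alpha\|_{L^p},\qquad
[|f_0|]=\sum_j\frac1{(j!)^{3/2}}\max_{|\alpha|=j}\|Z^\alpha f_0\|.
\]
Finally, $H^1_{0,\sigma}$ is the space of divergence-free fields in $H^1_0(\T\times\R_+)^2$, and $\rot w=\pa_xw_2-\pa_yw_1$.

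\begin{theorem}[Nonlinear stability]\label{thm.nl}
Let $v$ satisfy Assumption \ref{assume} below. There are positive constants $K_0,C,\delta_0$, depending only on $\kappa$ and $C_*$, with the following property. Let $K\ge K_0$ and $\nu\in(0,1]$, and let $w_0\in H^1_{0,\sigma}$ and $r$ satisfy
\[
[|w_0|]+[|\rot w_0|]\le\delta_0\nu^{9/4},\qquad \|r\|_2\le\delta_0\nu^{11/4}.
\]
Then \eqref{pns} has a unique solution $w\in C([0,\frac1K];H^1_{0,\sigma})$, and
\[
\|w\|_\infty+\nu^{1/2}\|\rot w\|_\infty\le C\nu^{-1/2}\big([|w_0|]+[|\rot w_0|]+\nu^{-1/2}\|r\|_2\big).
\]
\end{theorem}

We state the hypotheses in the original variables, with $\Omega=\rot v$.

\begin{assume}\label{assume}
There is $C_*\ge1$, independent of $\nu$, such that the following holds on $(0,1)\times\T\times\R_+$.

\smallskip\noindent{\rm\bf (i) Incompressibility and no slip:} $\dv v=0$ and $v|_{y=0}=0$.

\smallskip\noindent{\rm\bf (ii) Gevrey bounds:} there are numbers $b_j$ with $\sum_jb_j\le C_*$ such that, for $|\alpha|=j\le N$,
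\[
|Z^\alpha v_1|+\frac{|\pa_x^jv_2|}{\chi}+\eps|Z^\alpha\pa_yv_1|+d\,|Z^\alpha\pa_x\Omega|+d^2|Z^\alpha\pa_y\Omega|\le e^{jt}(j!)^{3/2}\,b_j.
\]
{\rm\bf (iii) Low order bounds:} $|\pa_xv|+d\,|\pa_yv_1|+\chi^2|\pa_t\pa_y\Omega|\le C_*$.

\smallskip\noindent{\rm\bf (iv) Concavity:} with $\rho=C_*\big(1+\eps(\eps^{3/2}+y)^{-2}\big)$,
\[
\pa_y\Omega+\rho\ge0,\qquad \chi|\pa_x\pa_y\Omega|+\chi d\,|\pa_y^2\Omega|\le C_*(\pa_y\Omega+2\rho)^{1/2}.
\]
\end{assume}

\begin{remark}[Link with the statement of \cite{GMM}]
Assumption 1 of \cite{GMM} is written in the variables $(\tau,X,Y)=(t,x,y)/\eps$. The vorticity used there is $\eps\Omega$, the derivatives $B_{\alpha_2}\pa_X^{\alpha_1}$ are $\eps^{|\alpha|}Z^\alpha$, and
\[
\frac{1+Y}{1+\eps Y}=\frac d\eps,\qquad \frac{Y}{1+\eps Y}=\frac1\eps\,\frac{y}{1+y}.
\]
The function $y/(1+y)$ is comparable to $\chi$, and the function $\rho(Y)$ of \cite{GMM} is at most $\eps^2\rho(y)$ once $C_*$ is doubled. After these substitutions, each item above follows from the item with the same number in \cite{GMM}, taken with $K=1$, for a constant $C_*$ that may depend on $\kappa$. Hence Theorem \ref{thm.nl} contains \cite[Theorem 2.1]{GMM}. The restrictions made there that $\kappa$ be small and that $\nu\le K^{-2}$ are not needed.
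\end{remark}

Theorem \ref{thm.nl} will be deduced from the following linear result.

\begin{theorem}[Linear stability]\label{thm.lin}
Let $v$ satisfy Assumption \ref{assume}. There are $K_0$ and $C_1$, depending only on $\kappa$ and $C_*$, such that the following holds for $K\ge K_0$ and $\nu\in(0,1]$. If $w_0\in H^1_{0,\sigma}$ and
\[
M:=[|w_0|]+[|\rot w_0|]+\eps^{-1}\|f\|_2<\infty,
\]
then \eqref{ps} has a unique solution $w\in C([0,\frac1K];H^1_{0,\sigma})$, and
$\|w\|_\infty+\eps\|\rot w\|_\infty\le C_1\eps^{-1}M$.
\end{theorem}

\section{General strategy}\label{sec.strategy}

We write $A\les B$ if $A\le CB$ with $C$ depending only on $\kappa$ and $C_*$, and $A\approx B$ if $A\les B\les A$. The parameter $K$ is always larger than a threshold depending only on $\kappa$ and $C_*$. We use freely that
\[
\chi\le y,\quad |\chi'|\le1,\quad \chi\les d,\quad \eps\le d\le1,\quad \frac1\chi\les1+\frac1y,\quad
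\mu_j\le\frac2\eps,\quad \frac1\eps\le\mu_N.
\]
For a sequence of weights $\theta=(\theta_j)$, possibly independent of $j$, we set
\begin{equation}\label{def.E}
\|g\|_{p,\theta}=\sum_j\max_{|\alpha|=j}\|\theta_jg^\alpha\|_{L^p},\qquad
\cE_\theta[g]=\|g\|_{\infty,\theta}+K^{1/2}\|g\|_{2,\mu^{1/2}\theta}+\eps\|\na g\|_{2,\theta}.
\end{equation}
For instance, $\mu^{1/4}y$ stands for the sequence $(\mu_j^{1/4}y)$. Weights are never differentiated in these norms.

\subsection{Splitting of the vorticity}

Let $w$ solve \eqref{ps}, let $\om=\rot w$, and let $L=\pa_t+v\cdot\na-\nu\Delta$. Then $L\om=\rot f-w\cdot\na\Omega$. We regard the right-hand side as given, and define the {\em interior vorticity} $\om_I$ by
\begin{equation}\label{eq.I}
L\om_I=\rot f-w\cdot\na\Omega,\qquad \om_I|_{y=0}=0,\qquad \om_I|_{t=0}=\rot w_0.
\end{equation}
The {\em wall vorticity} $\om_B=\om-\om_I$ then satisfies
\begin{equation}\label{eq.B}
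L\om_B=0,\qquad \om_B|_{t=0}=0.
\end{equation}
For fixed $\nu$, the existence of these functions and the finiteness of the norms below are routine; see Appendix \ref{app.reg}. What matters is to obtain bounds uniform in $\nu$.

At order $j$, the equations contain a damping term of size $K\mu_j$, while one more tangential derivative costs $\mu_j^{3/2}$. The missing factor $\mu_j^{-1/2}$ will always appear as the ratio of the diffusion length
\[
\ell_j=\eps\mu_j^{-1/2}
\]
to the thickness $\eps$ of the layer. At the last order $j=N$ no further derivative is available, but there the crude bound $\eps^{-1}\le\mu_N$ is enough.

\subsection{The three quantities to be estimated}

Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. We define a positive approximation $a_j$ of $\pa_y\Omega$, and a weight $\xi_j$, by
\begin{equation}\label{def.a}
\rho_j=4C_*\big(1+(\eps+\mu_j^{1/2}y)^{-2}\big),\qquad
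a_j=\eta(y/\ell_j)\,\pa_y\Omega+\rho_j,\qquad \xi_j=a_j^{-1/2}.
\end{equation}
The proof is a closed estimate for $\cN=\cW+\cI+\cB$, where
\begin{equation}\label{def.N}
\cW=\|w\|_2,\qquad \cI=\|\om_I\|_{2,\xi},\qquad
\cB=\|\om_B\|_{2,\mu^{1/4}y}+\eps^{-1}\cE_{\mu^{1/4}y^2}[\om_B].
\end{equation}
Concavity gives $\cI\les K^{-1/2}(M+\cN)$ in Section \ref{sec.I}. The no-slip condition gives $\cB\les K^{-1/4}\cN$ in Section \ref{sec.B}. In Section \ref{sec.lin} we recover $\cW$ from the Biot--Savart law, conclude that $\cN\les M$, and deduce Theorem \ref{thm.lin}. The common tool is set up in the next section.

\section{Weighted estimate for the transport-diffusion equation}

\subsection{Gevrey calculus}

Recall that $1\le e^{Kt}\le e$ on the time interval. For $|\alpha|=j<N$ we have
\begin{equation}\label{shift}
(\pa_xf)^\alpha=e^{Kt}\mu_j^{3/2}f^{\alpha+e_1},\qquad
\chi(\pa_yf)^\alpha=e^{Kt}\mu_j^{3/2}f^{\alpha+e_2}.
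\end{equation}
Leibniz's formula reads
\[
(fg)^\alpha=e^{Kt}\sum_{\gamma\le\alpha}\binom\alpha\gamma\binom j{|\gamma|}^{-3/2}f^{\alpha-\gamma}g^\gamma .
\]
Since $\sum_{|\gamma|=i}\binom\alpha\gamma=\binom ji$, it gives, for any weight $\theta_j$,
\begin{equation}\label{leibniz}
\|\theta_j(fg)^\alpha\|_{L^p}\les\sum_{i\le j}\binom ji^{-1/2}\max_{\gamma\le\alpha,\ |\gamma|=i}\|\theta_jf^{\alpha-\gamma}g^\gamma\|_{L^p},
\end{equation}
and the same holds for any part of the sum. If $w$ is divergence-free, then
\begin{equation}\label{divfree}
w_2^\gamma/\chi=-w_1^{\gamma+e_1-e_2}\qquad\text{whenever }\gamma_2\ge1.
\end{equation}
Applied to $v$, together with (i) and (ii), this yields
\begin{equation}\label{bound.v}
|v_1^\beta|+|v_2^\beta|/\chi\les b_{|\beta|},\qquad |v^{(j)}|\les b_j\min(1,y/\eps).
\end{equation}
We also need a remark on nonnegative sequences, with the convention $x_{-1}=0$:
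\begin{equation}\label{recursion}
x_j\les r_j+\mu_j^{-1/2}x_{j-1}\ \text{ for all }j\quad\Longrightarrow\quad\sum_jx_j\les\sum_jr_j.
\end{equation}
Indeed, iteration gives $x_j\le\sum_{l\le j}C^{l+1}(l!)^{-1/2}r_{j-l}$.

We call a sequence of locally Lipschitz weights $\theta_j\ge0$ {\em admissible} if
\begin{equation}\label{adm}
|\pa_t\theta_j+v\cdot\na\theta_j|\les\mu_j\theta_j,\qquad
|\na\theta_j|\les\Big(\frac1{\ell_j}+\frac1y\Big)\theta_j,\qquad
\theta_j\les\Big(\frac{\mu_j}{\mu_i}\Big)^{1/2}\theta_i\quad(i\le j).
\end{equation}
Since $|v_2|\les y$, the weights $1$, $\mu^{-1/4}y$ and $\mu^{1/4}y^2$ are admissible.

\begin{lemma}\label{lem.comm}
Let $\theta$ be admissible and $R^\alpha=(v\cdot\na g)^\alpha-v\cdot(\na g)^\alpha$. Then
\[
\sum_j\mu_j^{-1/2}\max_{|\alpha|=j}\|\theta_jR^\alpha\|_{L^2}\les\|g\|_{2,\mu^{1/2}\theta}.
\]
\end{lemma}

\begin{proof}
Let $g_i=\max_{|\gamma|=i}\|\theta_ig^\gamma\|_{L^2}$. Write $v\cdot\na g=v_1\pa_xg+(v_2/\chi)\chi\pa_yg$ in each term of Leibniz's formula with $\gamma\ne\alpha$. By \eqref{shift}, \eqref{leibniz}, \eqref{bound.v} and \eqref{adm},
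\[
\|\theta_jR^\alpha\|_{L^2}\les\sum_{i<j}\binom ji^{-1/2}b_{j-i}\,\mu_i^{3/2}\Big(\frac{\mu_j}{\mu_{i+1}}\Big)^{1/2}g_{i+1}
\les\mu_j^{1/2}\sum_{i<j}b_{j-i}\,\mu_{i+1}^{1/2}g_{i+1},
\]
because $\binom ji\ge\mu_i$ for $i<j$. It remains to sum this convolution.
\end{proof}

\subsection{The energy estimate}

For $|\alpha|=j$, the contribution of $\alpha$ to $\cE_\theta[g]$ is
\[
E_\alpha=\|\theta_jg^\alpha\|_{L^\infty}+(K\mu_j)^{1/2}\|\theta_jg^\alpha\|_{L^2}+\eps\|\theta_j(\na g)^\alpha\|_{L^2}.
\]

\begin{lemma}\label{lem.energy}
Let $\theta$ be admissible, and let $Lg=F+\dv G$ with $\cE_\theta[g]<\infty$. Suppose that the numbers $\Phi_j$ satisfy
\[
\int_0^{1/K}|\langle F^\alpha,\theta_j^2g^\alpha\rangle|\,dt\le\Phi_j\|\theta_jg^\alpha\|_{L^2}\qquad\text{for }|\alpha|=j.
\]
Then
\[
\cE_\theta[g]\les\sum_j\max_{|\alpha|=j}\|\theta_jg^\alpha|_{t=0}\|+\eps^{-1}\|G\|_{2,\theta}+K^{-1/2}\sum_j\mu_j^{-1/2}\Phi_j+\sum_j\Gamma_j.
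\]
Here one may always take $\Gamma_j=E_{(j,0)}$. If $\theta_jg^{(j)}$ vanishes on the wall, one may take instead $\Gamma_j=\eps\|g^{(j)}\na\theta_j\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $z=e^{-K\mu_jt}(j!)^{-3/2}\pa_x^{\alpha_1}\pa_y^{\alpha_2}g$ and $\Theta=\theta_j\chi^{\alpha_2}$, so that $\Theta z=\theta_jg^\alpha$ and $\Theta\na z=\theta_j(\na g)^\alpha$. Assume that $\Theta z$ vanishes on the wall, which is automatic if $\alpha_2\ge1$. Testing the equation of $z$ against $\Theta^2z$, we get
\begin{align*}
\frac12\frac d{dt}\|\Theta z\|^2+K\mu_j\|\Theta z\|^2+\nu\|\Theta\na z\|^2
={}&\langle(\pa_t\Theta+v\cdot\na\Theta)z,\Theta z\rangle-2\nu\langle z\na\Theta,\Theta\na z\rangle\\
&-\langle\theta_jG^\alpha,\Theta\na z+2z\na\Theta\rangle+\langle F^\alpha-R^\alpha,\theta_j^2g^\alpha\rangle.
\end{align*}
As $|v_2|\les\chi$, we have $|\pa_t\Theta+v\cdot\na\Theta|\les\mu_j\Theta$, so the first term on the right is absorbed. Young's inequality then gives $E_\alpha\les r_j+\eps\|z\na\Theta\|_{L^2}$, where
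\[
r_j=\max_{|\alpha|=j}\Big(\|\theta_jg^\alpha|_{t=0}\|+\eps^{-1}\|\theta_jG^\alpha\|_{L^2}+(K\mu_j)^{-1/2}\big(\Phi_j+\|\theta_jR^\alpha\|_{L^2}\big)\Big).
\]
Thus $E_{(j,0)}\les r_j+\Gamma_j$ for either choice of $\Gamma_j$. If $\alpha_2\ge1$, we have
\[
|\na\Theta|\les\ell_j^{-1}\Theta+j\theta_j\chi^{\alpha_2-1},\qquad
\chi^{\alpha_2-1}|z|\le j^{-3/2}|(\pa_yg)^{\alpha-e_2}|,
\]
whence $\eps\|z\na\Theta\|_{L^2}\les K^{-1/2}E_\alpha+j^{-1/2}E_{\alpha-e_2}$. The numbers $x_j=\max_{|\alpha|=j}E_\alpha$ therefore satisfy $x_j\les r_j+\Gamma_j+\mu_j^{-1/2}x_{j-1}$, and \eqref{recursion} gives $\cE_\theta[g]\les\sum_j(r_j+\Gamma_j)$. By Lemma \ref{lem.comm}, the terms $R^\alpha$ contribute $O(K^{-1}\cE_\theta[g])$ to this sum, and are absorbed.
\end{proof}

\section{Estimate of the interior vorticity}\label{sec.I}

\begin{proposition}\label{prop.I}
We have $\cE_{\mu^{-1/2}\xi}[\om_I]\les M+K^{-1/2}\cN$. In particular, $\cI\les K^{-1/2}(M+\cN)$.
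\end{proposition}

We begin with the properties of the weights \eqref{def.a}.

\begin{lemma}\label{lem.weight}
The functions $a_j$ are positive, and the following holds.
\begin{itemize}
\item[\rm(a)] $|a_j-\pa_y\Omega|\les\rho_j$, \ $a_j\approx|\pa_y\Omega|+\rho_j$, \ and \ $d\les\xi_j\les\mu_j^{1/2}d$.
\item[\rm(b)] $\chi\xi_j|(\pa_y\Omega)^\beta|\les1$ for $|\beta|\le1$.
\item[\rm(c)] The sequence $\theta=\mu^{-1/2}\xi$ is admissible, and $|\na\theta_j|\les\theta_j/\ell_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu_j\le2/\eps$, we have $\rho_j\ge2\rho$, and so $a_j\ge\rho_j/2$ by (iv). By (ii), $|\pa_y\Omega|\les d^{-2}$. For $y\le2\ell_j$ this is $O(\eps^{-2})=O(\rho_j)$, which gives the first two claims of (a). The third follows from $\mu_j^{-1}d^{-2}\les\rho_j\les d^{-2}$.

By (a), $\pa_y\Omega+2\rho\les a_j$, so that (iv) implies
\begin{equation}\label{sqrt}
\chi|\pa_x\pa_y\Omega|+\chi d\,|\pa_y^2\Omega|\les a_j^{1/2}.
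\end{equation}
This gives (b) for $|\beta|=1$. For $\beta=0$, use $\xi_j|\pa_y\Omega|\les\xi_j^{-1}\les d^{-1}$.

For $y\ge\ell_j$ we have $\chi^{-2}\les\mu_j\rho_j\les\mu_ja_j$. In this region, (iii) and \eqref{sqrt} thus give
\[
|\pa_t\pa_y\Omega|\les\mu_ja_j,\qquad |\pa_x\pa_y\Omega|+d\,|\pa_y^2\Omega|\les\mu_j^{1/2}a_j.
\]
A $y$-derivative of $a_j$ that falls on the cut-off or on $\rho_j$ produces $O(\rho_j/(\ell_j+y))$. Hence, everywhere,
\[
|\pa_ta_j|\les\mu_ja_j,\qquad |\pa_xa_j|\les\mu_j^{1/2}a_j,\qquad
|\pa_ya_j|\les\Big(\frac{\mu_j^{1/2}}d+\frac1{\ell_j+y}\Big)a_j.
\]
Since $|v_1|\les1$, $|v_2|\les\min(d,y)$ and $d\ge\eps$, the first condition in \eqref{adm} and the bound on $\na\theta_j$ follow. Finally, $\theta_j^{-2}$ is comparable to $\mu_j(|\pa_y\Omega|+\rho_j)$, which increases with $j$. So $\theta_j\les\theta_i$ for $i\le j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.I}]
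We apply Lemma \ref{lem.energy} to \eqref{eq.I}, with $\theta=\mu^{-1/2}\xi\les1$, $F=-w\cdot\na\Omega$ and $G=(f_2,-f_1)$. The initial datum and $G$ contribute $O(M)$. By Lemma \ref{lem.weight}(c), $\sum_j\Gamma_j\les K^{-1/2}\cE_\theta[\om_I]$, which is absorbed. Taking $\Phi_j=\mu_j^{-1/2}\Psi_j$, we are left with finding numbers $\Psi_j$ such that
\begin{equation}\label{Psi}
\int_0^{1/K}|\langle(w\cdot\na\Omega)^\alpha,\xi_j^2\om_I^\alpha\rangle|\,dt\le\Psi_j\|\xi_j\om_I^\alpha\|_{L^2}\quad(|\alpha|=j),
\qquad\sum_j\mu_j^{-1}\Psi_j\les\cW+\cB.
\end{equation}
Let $W_i=\max_{|\gamma|=i}\|w^\gamma\|_{L^2}$. For $|\gamma|=i$, identity \eqref{divfree} and Hardy's inequality give
\begin{equation}\label{hardy}
\|w_2^\gamma/\chi\|_{L^2}\le W_i\quad\text{if }\gamma_2\ge1,\qquad
\|w_2^{(i)}/y\|_{L^2}\le2\|(\pa_xw_1)^{(i)}\|_{L^2}\les\mu_i^{3/2}W_{i+1}\quad\text{if }i<N.
\end{equation}
In particular, $\|w_2^\gamma/\chi\|_{L^2}\les W_i+\mu_i^{3/2}W_{i+1}$ whenever $i<N$.

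\medskip\noindent{\em Step 1: terms that need no cancellation.}
We expand $\xi_j(w\cdot\na\Omega)^\alpha$ by Leibniz's formula, with $\gamma$ derivatives on $w$ and $i=|\gamma|$, and bound the terms in $L^2$ by \eqref{leibniz}.
\begin{itemize}
\item By (ii) and $\xi_j\les\mu_j^{1/2}d$, the terms coming from $w_1\pa_x\Omega$ contribute $\mu_j^{1/2}\sum_{i\le j}b_{j-i}W_i$.
\item For the terms of $w_2\pa_y\Omega$ with $i\le j-2$, we use $\xi_j|(\pa_y\Omega)^{\alpha-\gamma}|\les\mu_j^{1/2}b_{j-i}/\chi$ and $\binom ji\ge\mu_i^2/2$. They contribute $\mu_j\sum_{i\le j-2}b_{j-i}(W_i+W_{i+1})$.
\item By Lemma \ref{lem.weight}(b), those with $i=j-1$ contribute $j^{-1/2}(W_{j-1}+j^{3/2}W_j)$.
\item For the same reason, the term with $\gamma=\alpha$ contributes $W_j$ if $\alpha_2\ge1$.
\end{itemize}
After division by $\mu_j$ and summation, all these are $O(\cW)$.

\medskip\noindent{\em Step 2: the term $w_2^{(j)}\pa_y\Omega$.}
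Let $\cG$ be the inverse of the Dirichlet operator $-\Delta$ on the nonzero Fourier modes in $x$; see Appendix \ref{app.BS}. Then $w_2=-\pa_x\cG\om_I-\pa_x\cG\om_B$, and $\langle\pa_x\cG\om_I^{(j)},\om_I^{(j)}\rangle=0$. Since $a_j\xi_j^2=1$, we obtain
\[
\langle w_2^{(j)}\pa_y\Omega,\xi_j^2\om_I^{(j)}\rangle=\langle P_j-Q_j,\xi_j\om_I^{(j)}\rangle,\qquad
P_j=\xi_j(\pa_y\Omega-a_j)w_2^{(j)},\quad Q_j=\xi_j^{-1}\pa_x\cG\om_B^{(j)}.
\]
By Lemma \ref{lem.weight}(a),
\[
|P_j|\les\Big(1+\frac1{\eps+\mu_j^{1/2}y}\Big)|w_2^{(j)}|,\qquad
|Q_j|\les\Big(1+\frac1{\eps+y}\Big)|\pa_x\cG\om_B^{(j)}|.
\]
For $j=N$, both brackets are $O(\mu_N)$, and \eqref{green} gives
\[
\mu_N^{-1}\big(\|P_N\|_{L^2}+\|Q_N\|_{L^2}\big)\les W_N+\|y\om_B^{(N)}\|_{L^2}\le\cW+\cB.
\]
Let $j<N$. Then $\mu_j^{-1}\|P_j\|_{L^2}\les W_j+W_{j+1}$ by \eqref{hardy}. For $Q_j$, the last bound in \eqref{green} and the Cauchy--Schwarz inequality on $y<\ell_j$ and on $y>\ell_j$ show that
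\[
\Big\|\frac{\cG g}{\eps+y}\Big\|\le\eps^{-1/2}\int_0^\infty y\|g\|_{L^2_x}\,dy
\le\mu_j^{-1/4}\|yg\|+\eps^{-1}\mu_j^{1/4}\|y^2g\|.
\]
We take $g=\pa_x\om_B^{(j)}$ and use \eqref{shift}:
\[
\mu_j^{-1}\|Q_j\|_{L^2}\les\|y\om_B^{(j)}\|_{L^2}+\mu_j^{1/4}\|y\om_B^{(j+1)}\|_{L^2}+\eps^{-1}\mu_j^{3/4}\|y^2\om_B^{(j+1)}\|_{L^2}.
\]
The sum over $j$ is $O(\cB)$. This proves \eqref{Psi}, and the proposition.
\end{proof}

\section{Estimate of the wall vorticity}\label{sec.B}

\begin{proposition}\label{prop.B}
We have $\cB\les K^{-1/4}\cN$.
\end{proposition}

\subsection{The no-slip condition as a Dirichlet condition}

Let $|D|$ and $H$ be the Fourier multipliers in $x$ with symbols $|k|$ and $i\,\mathrm{sgn}\,k$. Following \cite{Uk}, we set $U=w_1+Hw_2$. Since $H\pa_x=-|D|$, $|D|H=\pa_x$ and $\dv w=0$, we have
\begin{equation}\label{U}
(|D|-\pa_y)U=\om,\qquad U|_{y=0}=0.
\end{equation}
The operator $|D|-\pa_y$ is injective on $L^2(\T\times\R_+)$, since $e^{|k|y}$ is not square integrable. It has the right inverse
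\[
Tg(y)=\int_y^\infty e^{-(y'-y)|D|}g(y')\,dy',\qquad\text{with}\qquad \|Tg\|\le2\|yg\|,\quad\||D|Tg\|\le\|g\|,
\]
by the inequalities of Hardy and Young. We also note that, for $z\in H^1$,
\begin{equation}\label{trace}
\|z|_{y=0}\|_{L^2_x}^2=-2\langle\pa_yz,z\rangle\le2\langle(|D|-\pa_y)z,z\rangle.
\end{equation}
The following classical estimate needs no time regularity of the boundary value.

\begin{lemma}\label{lem.heat}
Let $\lambda>0$, and let $z\in L^2_tH^2$ solve $(\pa_t+\lambda-\nu\Delta)z=S$ with $z|_{t=0}=0$. Then
\[
\|z\|_{L^2}\les\lambda^{-1}\|S\|_{L^2}+(\nu/\lambda)^{1/4}\|z|_{y=0}\|_{L^2_{t,x}}.
\]
\end{lemma}

\begin{proof}
Solve $(-\pa_t+\lambda-\nu\Delta)\zeta=z$, with $\zeta=0$ at $y=0$ and at $t=1/K$. Testing against $\lambda\zeta-\nu\Delta\zeta$ gives
\[
\lambda\|\zeta\|_{L^2}+(\lambda\nu)^{1/2}\|\na\zeta\|_{L^2}+\nu\|\na^2\zeta\|_{L^2}\les\|z\|_{L^2}.
\]
Hence $\nu\|\pa_y\zeta|_{y=0}\|_{L^2_{t,x}}\les\nu\|\pa_y\zeta\|_{L^2}^{1/2}\|\pa_y^2\zeta\|_{L^2}^{1/2}\les(\nu/\lambda)^{1/4}\|z\|_{L^2}$. We conclude with Green's formula
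$\|z\|_{L^2}^2=\int\langle S,\zeta\rangle\,dt+\nu\iint(z\,\pa_y\zeta)|_{y=0}\,dx\,dt$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.B}}

Set $u=T\om_B$.

\medskip\noindent{\em Step 1: $\om_B$ is controlled by $u$.}
The weight $\mu^{1/4}y^2$ vanishes on the wall. So Lemma \ref{lem.energy} applies to \eqref{eq.B} without any boundary condition, and gives
\[
\eps^{-1}\cE_{\mu^{1/4}y^2}[\om_B]\les\sum_j\mu_j^{1/4}\|y\om_B^{(j)}\|_{L^2}.
\]
For $\alpha_2\ge1$ we have $y|\om_B^\alpha|\le y^2|(\pa_y\om_B)^{\alpha-e_2}|$. The whole of $\cB$ is therefore bounded by the same sum. Next, an integration by parts gives
\[
\|yg\|^2=\langle y^2g,(|D|-\pa_y)Tg\rangle=\langle(|D|+\pa_y)(y^2g),Tg\rangle\les\big(\|y^2\na g\|+\|yg\|\big)\|Tg\|,
\]
so that $\|yg\|\les\delta\|y^2\na g\|+\delta^{-1}\|Tg\|$ for $\delta\in(0,1]$. We take $g=\om_B^{(j)}$. Since $\|\na\om_B\|_{2,\mu^{1/4}y^2}\le\cB$, a small fixed $\delta$ yields
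\[
\cB\les\sum_j\mu_j^{1/4}\|u^{(j)}\|_{L^2}.
\]

\noindent{\em Step 2: the heat equation for $u$.}
We have $u|_{t=0}=0$ and
\[
(\pa_t+K\mu_j-\nu\Delta)u^{(j)}=-T(v\cdot\na\om_B)^{(j)},
\]
because both sides have the same image under the injective operator $|D|-\pa_y$. Lemma \ref{lem.heat} then gives
\begin{equation}\label{B.main}
\cB\les K^{-1/4}\sum_j\eps^{1/2}\|u^{(j)}|_{y=0}\|_{L^2_{t,x}}+K^{-1}\sum_j\mu_j^{-3/4}\|y(v\cdot\na\om_B)^{(j)}\|_{L^2}.
\end{equation}

\noindent{\em Step 3: the boundary term.}
By \eqref{U}, the function $U-u$ has trace $-u|_{y=0}$ and satisfies $(|D|-\pa_y)(U-u)=\om_I$. From \eqref{trace} and $\eps\les\xi_j$ we deduce
\[
\eps\|u^{(j)}|_{y=0}\|_{L^2_{t,x}}^2\les\|\xi_j\om_I^{(j)}\|_{L^2}\big(\|w^{(j)}\|_{L^2}+\|y\om_B^{(j)}\|_{L^2}\big).
\]
The first sum in \eqref{B.main} is thus $O(\cN)$.

\medskip\noindent{\em Step 4: the transport term.}
By Lemma \ref{lem.comm} with $\theta=\mu^{-1/4}y$, the commutators contribute $O(\cB)$ to the second sum. For the main part, \eqref{bound.v} gives
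\[
y|v\cdot\na\om_B^{(j)}|\les\eps^{-1}y^2|\pa_x\om_B^{(j)}|+y^2|\pa_y\om_B^{(j)}|.
\]
The last term contributes at most $\|\na\om_B\|_{2,\mu^{1/4}y^2}\le\cB$. Finally,
\[
\eps^{-1}\mu_j^{-3/4}\|y^2\pa_x\om_B^{(j)}\|_{L^2}\les
\begin{cases}
\eps^{-1}\mu_j^{3/4}\|y^2\om_B^{(j+1)}\|_{L^2},&j<N,\\[2pt]
\mu_N^{1/4}\|y^2\na\om_B^{(N)}\|_{L^2},&j=N.
\end{cases}
\]
The second sum in \eqref{B.main} is thus $O(\cB)$, which ends the proof.\qed

\section{Full linear estimate: Proof of Theorem \ref{thm.lin}}\label{sec.lin}

{\em Step 1: closing the estimate.}
By (iii), $|\langle w\cdot\na v,w\rangle|\les\|w\|(\|w\|+\|w_2/\chi\|)$. The energy identity for $w^{(0)}=e^{-Kt}w$ and \eqref{hardy} give
\begin{equation}\label{energy0}
\|w^{(0)}\|_{L^\infty}+K^{1/2}\|w^{(0)}\|_{L^2}\les M+K^{-1/2}\cW.
\end{equation}
Since $\chi\les\xi_j$ and $\chi\le y$, we have $\|\om\|_{2,\chi}\les\cI+\cB$. Lemma \ref{lem.BS} then yields
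\[
\cW\les K^{-1/2}(M+\cW)+\cI+\cB.
\]
With Propositions \ref{prop.I} and \ref{prop.B}, we obtain $\cN\les M+K^{-1/4}\cN$. Hence, for $K$ large,
\begin{equation}\label{closed}
\cN+\|\om\|_{2,\chi}+\cE_{\mu^{-1/2}\xi}[\om_I]+\|w^{(0)}\|_{L^\infty}\les M.
\end{equation}

\noindent{\em Step 2: the vorticity.}
The vorticity equation can be written in the two forms
\[
L\om=\dv G,\qquad(\pa_t-\nu\Delta)\om=\dv\tilde G,\qquad\text{where}\quad G=(f_2,-f_1)-\Omega w,\quad\tilde G=G-\om v.
\]
We have $|\Omega|\les\eps^{-1}$ by (iii), $|\Omega^\beta|\les\eps^{-1}b_{|\beta|-1}$ for $\beta\ne0$ by (ii), and $|v^{(j)}|\les\eps^{-1}b_j\chi$ by \eqref{bound.v}. So \eqref{leibniz} and \eqref{closed} give
\begin{equation}\label{G}
\|G\|_2+\sum_j\|\tilde G^{(j)}\|_{L^2}\les\|f\|_2+\eps^{-1}\big(\cW+\|\om\|_{2,\chi}\big)\les\eps^{-1}M.
\end{equation}
By \eqref{U} and the injectivity of $|D|-\pa_y$, the function $U$ solves the Dirichlet problem
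\[
(\pa_t-\nu\Delta)U=\pa_xT\tilde G_1+(|D|T-1)\tilde G_2,\qquad U|_{y=0}=0,
\]
where the operators on the right are bounded on $L^2$. We test the equation of $U^{(j)}$ against $-\Delta U^{(j)}$. As $\|\na U^{(j)}\|=\|\om^{(j)}\|$ and $\|\na\om^{(j)}\|\les\|\Delta U^{(j)}\|$, we find
\[
\|\om^{(j)}\|_{L^\infty}+(K\mu_j)^{1/2}\|\om^{(j)}\|_{L^2}+\eps\|\na\om^{(j)}\|_{L^2}\les\|\om^{(j)}|_{t=0}\|+\eps^{-1}\|\tilde G^{(j)}\|_{L^2}.
\]
The left-hand side is $E_{(j,0)}$ for $g=\om$ and $\theta=1$. Lemma \ref{lem.energy}, with $F=0$ and $\Gamma_j=E_{(j,0)}$, and \eqref{G} now give
\begin{equation}\label{vort}
\|\om\|_\infty\les\eps^{-2}M.
\end{equation}

\noindent{\em Step 3: the velocity.}
Since $\chi\le\eps+y^2/\eps$ and $\om_B=\om-\om_I$, we have
\[
\chi|\om^\alpha|\les d\,|\om_I^\alpha|+\eps|\om^\alpha|+\eps^{-1}y^2|\om_B^\alpha|.
\]
Moreover $d\les\eps^{-1/2}\mu_j^{-1/2}\xi_j$. By \eqref{closed} and \eqref{vort},
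\[
\|\om\|_{\infty,\chi}\les\eps^{-1/2}M+\eps^{-1}M+\cB\les\eps^{-1}M.
\]
Lemma \ref{lem.BS} with $p=\infty$ and \eqref{closed} give $\|w\|_\infty\les\eps^{-1}M$. Together with \eqref{vort}, this proves Theorem \ref{thm.lin}.\qed

\section{Nonlinear stability: Proof of Theorem \ref{thm.nl}}

Let $X$ be the Banach space of fields $w\in C([0,\frac1K];H^1_{0,\sigma})$ for which $\|w\|_X=\|w\|_\infty+\eps\|\rot w\|_\infty$ is finite.

\begin{lemma}\label{lem.bil}
There is $C_2$, depending only on $\kappa$, such that $\|w\rot\tilde w\|_2\le C_2\eps^{-3/2}\|w\|_X\|\tilde w\|_X$.
\end{lemma}

\begin{proof}
Set $\tilde\om=\rot\tilde w$ and
\[
p_l=\max_{|\beta|=l}\|w^\beta\|_{L^\infty_{t,y}L^2_x},\qquad q_i=\max_{|\gamma|=i}\|\tilde\om^\gamma\|_{L^\infty},\qquad p_{N+1}=q_{N+1}=0.
\]
We have $\eps^{1/2}\sup_y\|g\|_{L^2_x}\les\|g\|+\eps\|\pa_yg\|$. Also $|\pa_y(w^\beta)|\le|(\pa_yw)^\beta|+|(\pa_yw)^{\beta-e_2}|$, the last term being absent if $\beta_2=0$. By Lemma \ref{lem.BS},
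\[
\sum_lp_l\les\eps^{-1/2}\|w\|_X,\qquad\sum_iq_i\le\eps^{-1}\|\tilde w\|_X.
\]
Let $|\beta|=l$, $|\gamma|=i$, $l+i=j\le N$, and $n=\min(l,i)$, so that $n<N$. We apply the embedding $H^1(\T)\subset L^\infty(\T)$ to the factor of order $n$, and use \eqref{shift}:
\[
\|w^\beta\tilde\om^\gamma\|_{L^\infty}\les\mu_n^{3/2}(p_l+p_{l+1})(q_i+q_{i+1}).
\]
Since $\binom ji\ge2^n$, the factor $\mu_n^{3/2}$ is compensated in \eqref{leibniz}. Summing the convolution bounds $\|w\tilde\om\|_\infty$ as claimed, and $\|\cdot\|_2\le\|\cdot\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nl}]
Up to a gradient, $w\cdot\na w=w^\perp\rot w$, where $w^\perp=(-w_2,w_1)$. For $w\in X$, let $\Lambda w$ be the solution of \eqref{ps} with force $f=r-w^\perp\rot w$. Set
\[
R=2C_1\eps^{-1}\big([|w_0|]+[|\rot w_0|]+\eps^{-1}\|r\|_2\big)\le4C_1\delta_0\,\eps^{7/2}.
\]
By Theorem \ref{thm.lin} and Lemma \ref{lem.bil}, $\|\Lambda0\|_X\le R/2$, and the Lipschitz constant of $\Lambda$ on the ball $\{\|w\|_X\le R\}$ is at most
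\[
2C_1C_2\,\eps^{-7/2}R\le8C_1^2C_2\delta_0.
\]
We choose $\delta_0$ so that this is at most $\frac12$. Then $\Lambda$ is a contraction of the ball, and its fixed point solves \eqref{pns} with the required bound.

If $w$ and $w+z$ are two solutions in $C([0,\frac1K];H^1_{0,\sigma})$, then
\[
\frac12\frac d{dt}\|z\|^2+\nu\|\na z\|^2\le\|\na v\|_{L^\infty_{x,y}}\|z\|^2+\|\na w\|\,\|z\|_{L^4_{x,y}}^2.
\]
The inequalities of Ladyzhenskaya and Gronwall give $z=0$.
\end{proof}

\appendix

\section{Estimates for the Biot--Savart law}\label{app.BS}

The operator $\cG$ is zero on the mode $k=0$. On the mode $k\ne0$ it has the kernel
\[
\frac{e^{-|k||y-y'|}-e^{-|k|(y+y')}}{2|k|}\in[0,y'].
\]
If $w\in H^1_{0,\sigma}$ and $\om=\rot w$, then $w$ and $(\pa_y\cG\om,-\pa_x\cG\om)$ differ only by the mean of $w_1$ in $x$. We have
\begin{equation}\label{green}
\langle\pa_x\cG g,g\rangle=0,\qquad\|\na\cG g\|\les\|\chi g\|,\qquad\sup_y\|\cG g\|_{L^2_x}\le\int_0^\infty y\|g\|_{L^2_x}\,dy.
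\end{equation}
The first relation holds because $\cG$ is self-adjoint and commutes with $\pa_x$. The second follows from $\|\na\cG g\|^2\le\|\chi g\|\,\|\cG g/\chi\|$, by Hardy's inequality in $y$ and Poincar\'e's inequality in $x$. The third follows from the bound on the kernel.

\begin{lemma}\label{lem.BS}
Let $p\in\{2,\infty\}$. Let $w$ take values in $H^1_{0,\sigma}$, with $\|w\|_p+\|\om\|_p<\infty$. Then
\[
\|\na w\|_p\les\|\om\|_p,\qquad\|w\|_p\les\|w^{(0)}\|_{L^p}+\|\om\|_{p,\chi}.
\]
\end{lemma}

\begin{proof}
First, $Z^\alpha\na w$ belongs to $L^p_tL^2$ for $|\alpha|\le N$. This is clear if $\alpha_2=0$, and follows by induction on $\alpha_2$ from
\begin{equation}\label{algebra}
Z^\alpha\pa_xw=\chi Z^{\alpha+e_1-e_2}\pa_yw,\qquad\pa_yw=(\pa_xw_2-\om,-\pa_xw_1).
\end{equation}
Write $\pa^\alpha=\pa_x^{\alpha_1}\pa_y^{\alpha_2}$. For $n\in\{\alpha_2,\alpha_2+1\}$, the field $\psi=\chi^n\pa^\alpha w$ is in $H^1_0$, so that $\|\na\psi\|^2=\|\rot\psi\|^2+\|\dv\psi\|^2$. It follows that
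\[
\|\chi^n\pa^\alpha\na w\|\les\|\chi^n\pa^\alpha\om\|+n\|\chi^{n-1}\pa^\alpha w\|.
\]
Let $|\alpha|=j$. The choices $n=\alpha_2$ and, for $j<N$, $n=\alpha_2+1$ give
\[
\|(\na w)^\alpha\|\les\|\om^\alpha\|+\mu_j^{-1/2}\|(\na w)^{\alpha-e_2}\|,\qquad
\|w^{\alpha+e_2}\|\les\|\chi\om^\alpha\|+\mu_j^{-1/2}\|w^\alpha\|,
\]
where the term with $\alpha-e_2$ is absent if $\alpha_2=0$. For $j\ge1$ we also have $\|w^{(j)}\|\les\|\chi\om^{(j)}\|$, by \eqref{green}. Both claims now follow from \eqref{recursion}.
\end{proof}

\section{Regularity at fixed viscosity}\label{app.reg}

We check here that the norms used above are finite and that the integrations by parts are legitimate. Bounds in this appendix may depend on $\nu$ and $K$. Let $\mathcal V=C_tL^2\cap L^2_tH^1$.

The functions $Z^\alpha v$ and $Z^\alpha\Omega$ are bounded for $|\alpha|\le N$. Up to a gradient, \eqref{ps} is the Stokes system with force $f-\om v^\perp-\Omega w^\perp$. The Stokes system with datum in $H^1_{0,\sigma}$ and force in $L^2_tL^2$ has a unique solution in $C_tH^1_{0,\sigma}\cap L^2_tH^2$, see \cite{So}, and lower order terms with bounded coefficients do not affect this statement. Difference quotients in $x$ give the same regularity for $\pa_x^jw$, $j\le N$. Hence $\pa_x^j\om\in\mathcal V$. The same argument for the scalar Dirichlet problem \eqref{eq.I} gives $\pa_x^j\om_I\in\mathcal V$.

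Let $g$ be $\om$ or $\om_I$. Then $(\pa_t-\nu\Delta)g=\dv J$, with $J=(f_2,-f_1)-\Omega w-gv$. We show by induction on $n=\alpha_2$, for both functions together, that $Z^\alpha g\in\mathcal V$ and $Z^\alpha\na g\in L^2_tL^2$. Let $n\ge1$ and $z=Z^\alpha g$. By the induction hypothesis and \eqref{algebra}, $z/\chi$ and $Z^\alpha J$ are in $L^2_tL^2$. Moreover,
\[
(\pa_t-\nu\Delta)z=\dv Z^\alpha J-n\frac{\chi'}\chi Z^\alpha J_2-2\nu\,\pa_y\big((\chi^n)'\pa^\alpha g\big)+\nu(\chi^n)''\pa^\alpha g.
\]
Each term on the right is a derivative of an $L^2$ function, or an $L^2$ function divided by $\chi$. By Hardy's inequality it lies in $L^2_tH^{-1}$. The same is true, uniformly in $\delta\in(0,1]$, for the equation satisfied by $\eta(y/\delta)z$, which vanishes near the wall. The energy estimate for the heat equation and the limit $\delta\to0$ give $z\in C_tL^2\cap L^2_tH^1_0$, which completes the induction.

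Thus $\cE_1[\om]$, $\cE_1[\om_I]$ and $\cE_1[\om_B]$ are finite. For fixed $\nu$, the weights $\xi_j$ are bounded and Lipschitz, so they cause no difficulty. Finally, the bounded weights $\theta_j=\mu_j^{1/4}y^2(1+\delta y)^{-2}$ are admissible uniformly in $\delta$, and satisfy $|\na\theta_j|\le\theta_j+\mu_j^{1/4}$. Lemma \ref{lem.energy} therefore bounds $\cE_\theta[\om_B]$ independently of $\delta$. Letting $\delta\to0$ shows that $\cB<\infty$. It also follows that $\pa_x^jT\om_B\in C_tL^2\cap L^2_tH^2$ for $j\le N$, as required in Section \ref{sec.B}.

\begin{thebibliography}{99}

\bibitem{Bre} Y. Brenier. Homogeneous hydrostatic flows with convex velocity profiles. {\em Nonlinearity}, 12:495--512, 1999.

\bibitem{CWZ} Q. Chen, D. Wu, and Z. Zhang. On the $L^\infty$ stability of Prandtl expansions in Gevrey class. arXiv:2004.09755.

\bibitem{GMM1} D. G\'erard-Varet, Y. Maekawa, and N. Masmoudi. Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows. {\em Duke Math. J.}, 167:2531--2631, 2018.

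\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, and N. Masmoudi. Optimal Prandtl expansion around a concave boundary layer. {\em Anal. PDE}, 17:3125--3187, 2024. Numbering and notation refer to arXiv:2005.05022.

\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi, and V. Vicol. Well-posedness of the hydrostatic Navier--Stokes equations. {\em Anal. PDE}, 13:1417--1455, 2020.

\bibitem{Gre} E. Grenier. On the nonlinear instability of Euler and Prandtl equations. {\em Comm. Pure Appl. Math.}, 53:1067--1091, 2000.

\bibitem{GGN} E. Grenier, Y. Guo, and T. Nguyen. Spectral instability of characteristic boundary layer flows. {\em Duke Math. J.}, 165:3085--3146, 2016.

\bibitem{KVW} I. Kukavica, V. Vicol, and F. Wang. The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary. {\em Arch. Ration. Mech. Anal.}, 237:779--827, 2020.

\bibitem{Mae} Y. Maekawa. On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane. {\em Comm. Pure Appl. Math.}, 67:1045--1128, 2014.

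\bibitem{MW} N. Masmoudi and T. K. Wong. On the $H^s$ theory of hydrostatic Euler equations. {\em Arch. Ration. Mech. Anal.}, 204:231--271, 2012.

\bibitem{SC} M. Sammartino and R. E. Caflisch. Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II. {\em Comm. Math. Phys.}, 192:433--461 and 463--491, 1998.

\bibitem{So} H. Sohr. {\em The Navier--Stokes Equations: An Elementary Functional Analytic Approach}. Birkh\"auser, Basel, 2001.

\bibitem{Uk} S. Ukai. A solution formula for the Stokes equation in $\R^n_+$. {\em Comm. Pure Appl. Math.}, 40:611--621, 1987.

\bibitem{WW} C. Wang and Y. Wang. Optimal Gevrey stability of hydrostatic approximation for the Navier--Stokes equations in a thin domain. arXiv:2206.03873.

\end{thebibliography}

\end{document}
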